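\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill\qed}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\U}{{\rm U}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\calO}{{\cal O}}

\begin{document}

\title{Faithful representations of unbounded degree:\\
hyperbolic free-by-cyclic groups and cyclic splittings of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
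\maketitle

\begin{abstract}
Hyperbolic free-by-cyclic groups are known to be linear. We show that
no single degree serves for all of them. More precisely, for every $n$
we exhibit a multiple HNN extension of the free group of rank two over
cyclic subgroups which is hyperbolic and free-by-cyclic, and does not
embed in $\GL_n(R)$ for any commutative ring $R$. We also give an upper
bound for another kind of cyclic splitting: a parafree group obtained
from a free group by adjoining $h$ successive roots embeds in
$\U(h+2)$.
\end{abstract}

\section{Introduction}

Thurston asked whether every finitely generated $3$-manifold group
embeds in $\GL_4(\R)$. Button found a counterexample and then studied
the same question for other classes of groups, see \cite{But}. For
free-by-cyclic groups he proved that Gersten's group, which is not
hyperbolic, has no faithful representation of degree at most four.
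Hyperbolic groups of the form $F_r\rtimes\Z$ are linear by the work of
Hagen--Wise \cite{HagW}, Agol \cite{Ag} and Haglund--Wise \cite{HW}. So
are hyperbolic fundamental groups of finite graphs of free groups with
cyclic edge groups, which were cubulated in \cite{HsW}. These proofs
pass to a subgroup of finite index and give no uniform bound on the
degree.

Some cyclic splittings cost very little. By a theorem of Shalen
\cite{Sha}, a finite tree of finitely generated free groups amalgamated
over maximal cyclic subgroups embeds in $\SL_2(\C)$. Our
Theorem~\ref{roots} is another result in this direction. It concerns
the adjunction of roots, by which Baumslag built the free
$\Q$-groups~\cite{Bau}, and says that each root of an element of
infinite order in the abelianization costs at most one dimension. Here
is the problem we solve.

\medskip

\noindent {\bf Question}: Is there an integer $n$ such that every
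hyperbolic free-by-cyclic group embeds in $\GL_n(\C)$? Is there one for
hyperbolic graphs of free groups with cyclic edge groups?

\medskip

Kozma and Lubotzky \cite{KL} proved that random groups at positive
density need arbitrarily large degrees. Those groups have far more
relators than generators. The groups in our question have more
generators than relators, so their presentations are not
overdetermined. However, a relation $tut^{-1}=v$ gives $u$ and $v$ the
same characteristic polynomial, whatever the matrix of $t$ may be. Many
such relations can overdetermine the vertex group without changing the
deficiency. This leads to our main result.

\bigskip

\noindent {\bf Theorem \ref{main}}
{\it For every $n$ there is a multiple HNN extension $\Gamma_n$ of the
free group of rank two over cyclic subgroups which is hyperbolic,
free-by-cyclic and linear over $\Z$, but does not embed in $\GL_n(R)$
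for any commutative ring $R$.}

\bigskip

The presentation of $\Gamma_n$ is explicit. If only complex
representations are to be excluded, $2n^2+1$ stable letters are enough
(Proposition~\ref{few}). The free normal subgroup of $\Gamma_n$ has
infinite rank, and an embedding theorem of Linton \cite{Lin} takes us
to finite rank.

\bigskip

\noindent {\bf Corollary \ref{torus}}
{\it For every $n$ there is an automorphism of a finitely generated free
group whose mapping torus is hyperbolic and does not embed in
$\GL_n(R)$ for any commutative ring $R$.}

\bigskip

This contrasts with orientable hyperbolic surface bundles over the
circle, whose fundamental groups all lie in $\SL_2(\C)$.

Conjugacy relations were used as an obstruction to linearity by Canary,
Stover and Tsouvalas \cite{CST}, with a superrigid lattice as vertex
group. For recent positive results on amalgams see \cite{DT}. Two
neighbouring problems are not settled here. Lubotzky and Shusterman
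conjecture that finitely generated parafree groups need arbitrarily
large degrees, and prove that degree two does not suffice
\cite[Conjecture~4 and Theorem~5]{LS}. It is also unknown whether free
$\Q$-groups are linear, see \cite{Jai}. Theorem~\ref{roots} bears on
both problems but decides neither.

\section{Unitary representations of root extensions}

We use the combination theorem of Bestvina and Feighn \cite{BF} in the
following form. The fundamental group of a finite graph of hyperbolic
groups with infinite cyclic edge groups is hyperbolic, provided that all
sufficiently long segments of the Bass--Serre tree have trivial
pointwise stabilizer.

In this section $G$ is a non-cyclic torsion-free hyperbolic group. Thus
the centralizer of a non-trivial element is the unique maximal cyclic
subgroup containing it, and maximal cyclic subgroups are malnormal. Let
$w$ generate a maximal cyclic subgroup $C_0$ and let $m\geq2$. We call
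$$
G'=G*_{w=t^m}\langle t\rangle
$$
a {\it root extension of $G$ at $w$}. It is torsion-free. Segments of
length three in its Bass--Serre tree $T$ have trivial stabilizer, because
$C_0$ is malnormal in $G$. Hence $G'$ is again hyperbolic.

\begin{definition}
{\rm A {\it marking} of a unitary representation $\rho:G\to\U(N)$ assigns
a line $L_C\subset\C^N$ to each maximal cyclic subgroup $C$ of $G$, in
such a way that $\rho(g)L_C=L_{gCg^{-1}}$ for all $g$, and that $L_C$ and
$L_D$ are neither equal nor orthogonal when $C\neq D$.}
\end{definition}

A marked representation is faithful, since an element of its kernel
normalizes every maximal cyclic subgroup, and hence lies in all of them.
To define the lines equivariantly it suffices to choose a $C$-invariant
line for one subgroup $C$ in each conjugacy class.

\begin{example}
\label{free}
{\rm A non-abelian free group of finite rank embeds in ${\rm SU}(2)$, and
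any equivariant choice of eigenlines is a marking. Indeed, if $L_C$ and
$L_D$ are equal or orthogonal, then $C$ and $D$ are diagonal in the same
basis. They commute, so $C=D$.}
\end{example}

The next proof uses a transcendental parameter in the manner of
\cite{Sha}. The additional point is that the hypothesis is reproduced in
the conclusion.

\begin{proposition}
\label{step}
Suppose that $G$ has a marked representation of degree $N$ and that $w$
has infinite order in $G_{ab}$. Then $G'$ has a marked representation of
degree $N+1$.
\end{proposition}

\begin{proof}
Let $v$ be a unit vector in $L_{C_0}$. The circle group is divisible and
$w$ has infinite order in $G_{ab}$, so some character $G\to\U(1)$ takes a
prescribed value at $w$. After multiplying the representation by a
character, which does not affect the marking, we may assume that $w$
fixes $v$. Let $G$ act on $\C^N\oplus\C e$ by fixing the unit vector $e$.
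We use the same notation for a group element and its matrix, and a star
denotes the conjugate transpose. The lines $L_C\subset\C^N$ with $C$ not
conjugate to $C_0$ will be called {\it old}.

Choose a unitary matrix $\tau$ which fixes $v$ and $e$ and satisfies
$\tau^m=w$, and put $\zeta=\exp(2\pi i/m)$. Let $K\subset\C$ be a
countable field, stable under conjugation, which contains $i$, $\zeta$
and the entries of $v$, of $\tau$, of the elements of $G$ and of a
spanning vector of each old line. Choose $\theta\in\R$ such that
$s=\exp(i\theta)$ is transcendental over $K$, and set
$$
u=(\cos\theta)\,v+(\sin\theta)\,e,\qquad t=\tau+(\zeta-1)uu^*.
$$
Then $t$ is unitary and $t^j=\tau^j+(\zeta^j-1)uu^*$. In particular
$t^m=w$, so we have a representation of $G'$.

\smallskip

{\it Leading terms.} Let $\calO$ be a valuation ring of $\C$ which
contains $K$ and has $s^{-1}$ in its maximal ideal. Given a non-zero
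matrix, row or column $M$, rescale it so that its entries lie in $\calO$
and one of them is a unit, and denote its reduction by $[M]$. This is
defined up to a non-zero scalar, and equalities between such reductions
are understood in that sense. If $[M][M']\neq0$, then $[MM']=[M][M']$.

Put $a=v-ie$ and $\alpha=v^*-ie^*$. Both are fixed by $C_0$. We have
$[u]=a$ and $[u^*]=\alpha$, and hence $[t^j]=a\alpha$ when $m\nmid j$.
For $\gamma\in G$ we have $\alpha\gamma a=v^*\gamma v-1$, which vanishes
only if $\gamma v=v$. The properties of a marking give
\begin{equation}
\label{pair}
\alpha a=0,\qquad
\alpha\gamma a\neq0\quad(\gamma\in G\setminus C_0),\qquad
\alpha\xi\neq0\neq\xi^*a\quad(\C\xi\mbox{ an old line}).
\end{equation}
Consider a reduced word
$g=\gamma_0t^{j_1}\gamma_1\cdots t^{j_k}\gamma_k$ with $k\geq1$, that is,
$m\nmid j_r$ for all $r$, and $\gamma_r\notin C_0$ for $0<r<k$. By
(\ref{pair}),
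\begin{equation}
\label{lead}
[g]=\gamma_0a\,\alpha\gamma_k,\qquad
[g^{-1}]=\gamma_k^{-1}a\,\alpha\gamma_0^{-1}.
\end{equation}

\smallskip

{\it The new lines.} Let $o$ and $o'$ be the vertices of $T$ with
stabilizers $G$ and $\langle t\rangle$. The edges at $o$ are indexed by
$G/C_0$, the edge towards $o'$ corresponding to $C_0$. If $p\neq o$ is a
vertex or an end of $T$, let $\gamma_p\in G$ represent the coset of the
first edge on the geodesic from $o$ to $p$.

To each maximal cyclic subgroup $D$ of $G'$ we attach equivariantly a line
$\C\xi_D$ and two vertices or ends $p^+(D)$, $p^-(D)$, such that
\begin{equation}
\label{claim}
[\xi_D]=\gamma_pa\ \mbox{ if } p=p^+(D)\neq o,\qquad
[\xi_D^*]=\alpha\gamma_p^{-1}\ \mbox{ if } p=p^-(D)\neq o.
\end{equation}
Each conjugacy class has a representative $D_0$ of one of three kinds.

(a) $D_0$ is a maximal cyclic subgroup of $G$ which is not conjugate to
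$C_0$. Keep its old line, and put $p^\pm(D_0)=o$.

(b) $D_0=\langle t\rangle$. Take $\xi_{D_0}=u$ and $p^\pm(D_0)=o'$.

(c) $D_0$ is generated by $f=t^{j_1}\gamma_1\cdots t^{j_k}\gamma_k$, where
$k\geq1$, $m\nmid j_r$ and $\gamma_r\notin C_0$ for all $r$. Let
$p^\pm(D_0)$ be the limit of $f^{\pm r}o$ as $r\to\infty$. The matrix
$[f]=a\alpha\gamma_k$ has non-zero trace. So a rescaling $M$ of $f$ with
this reduction has an eigenvalue $\mu$ which is a unit of $\calO$. Let
$\xi=\xi_{D_0}$ be a corresponding eigenvector. Since $f$ is unitary, we
have both $M\xi=\mu\xi$ and $\xi^*M=\mu\xi^*$. Reducing these equations
gives $[\xi]=a$ and $[\xi^*]=\alpha\gamma_k$.

In each case (\ref{claim}) holds for $D_0$. Now let $D=gD_0g^{-1}$, and put
$p_0=p^+(D_0)$ and $p=gp_0$. By changing $g$ within $gD_0$ we can arrange
that $go$ lies on the geodesic from $o$ to $p$. If $g\in G$, the first
formula of (\ref{claim}) follows from the one for $D_0$. Otherwise write
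$g$ as a reduced word as above, so that $\gamma_pC_0=\gamma_0C_0$. If
$p_0=o$, then $\alpha\gamma_k[\xi_{D_0}]\neq0$ by (\ref{pair}). If
$p_0\neq o$, the geodesics from $o$ to $g^{-1}o$ and to $p_0$ begin with
different edges. This says that $\gamma_k\gamma_{p_0}\notin C_0$, so again
$\alpha\gamma_k[\xi_{D_0}]\neq0$. Hence $[g\xi_{D_0}]=\gamma_0a$ by
(\ref{lead}), as required. The second formula is proved in the same way:
choose $g$ according to $p^-$, and use
$\xi_D^*=\xi_{D_0}^*g^{-1}$ and the second half of (\ref{lead}).

\smallskip

{\it These lines form a marking.} Let $D\neq E$ be maximal cyclic
subgroups. Let $p$ be one of $p^\pm(D)$ and put $q=p^+(E)$. If $p=q$, this
point cannot be a translate of $o'$, as $D$ and $E$ would both be its
stabilizer. It cannot be an end either, since the commutator of
generators of $D$ and $E$ would fix a ray and hence be trivial. So $p=q$
is a translate of $o$. After translating, both lines are old, and they are
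neither equal nor orthogonal by hypothesis.

If $p\neq q$, translate so that $o$ lies on the geodesic between them.
Then either exactly one of $p$, $q$ equals $o$, or
$\gamma_p^{-1}\gamma_q\notin C_0$. Taking $p=p^-(D)$, we get
$[\xi_D^*][\xi_E]\neq0$ from (\ref{pair}) and (\ref{claim}), so the lines
are not orthogonal. Taking $p=p^+(D)$, we get $[\xi_D]\neq[\xi_E]$, so they
are distinct. Indeed, $\gamma a$ has a non-zero $e$-coordinate and an old
line does not, while the row $\alpha\gamma_p^{-1}$ kills $\gamma_pa$ but
not $\gamma_qa$.
\end{proof}

\begin{theorem}
\label{roots}
Let $G_0$ be a non-abelian free group of finite rank, and let $G_{j+1}$ be
a root extension of $G_j$ at $w_j$ for $0\leq j<h$. If each $w_j$ has
infinite order in $(G_j)_{ab}$, then $G_h$ embeds in $\U(h+2)$. This
applies in particular whenever $G_h$ is parafree.
\end{theorem}

\begin{proof}
The first statement follows by induction from Example~\ref{free} and
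Proposition~\ref{step}. For the second, note that $(G_j)_{ab}$ embeds in
$(G_{j+1})_{ab}$, and that the new root generates a non-trivial cokernel.
If $w_j$ had finite order in $(G_j)_{ab}$, its root would therefore give a
non-zero torsion element of $(G_h)_{ab}$. But the abelianization of a
parafree group is torsion-free.
\end{proof}

\section{Characteristic polynomials}

From now on $F$ is the free group on $x$ and $y$. A {\it positive word} is
a product of copies of $x$ and $y$, possibly empty. Given a representation
$\rho$ over a field, we write $P_\rho(g)$ for the characteristic
polynomial of $\rho(g)$.

\begin{lemma}
\label{unipotent}
Let $\rho:H\to\GL_n(K)$ be a representation of a group over a field. Let
$z\in H$ satisfy $P_\rho(gz)=P_\rho(g)$ for all $g\in H$. Then $\rho$ maps
the normal closure of $z$ to a nilpotent group of class less than $n$.
\end{lemma}

\begin{proof}
The elements $z$ with this property form a subgroup. It is normal, since
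$$
P_\rho(ghzh^{-1})=P_\rho(h^{-1}ghz)=P_\rho(h^{-1}gh)=P_\rho(g).
$$
Taking $g=1$ shows that its image consists of unipotent matrices. By
Kolchin's theorem this image is unitriangular in a suitable basis.
\end{proof}

\medskip

The hypothesis of Lemma~\ref{unipotent} consists of infinitely many
equations. In a given degree, finitely many of them imply the rest.

\begin{lemma}
\label{span}
Let $\rho:F\to\GL_n(K)$ be a representation over a field and let $c\in F$.
Suppose that $P_\rho(cwx)=P_\rho(cwy)$ for every positive word $w$ of
length at most $4^n$. Then $P_\rho(gx)=P_\rho(gy)$ for all $g\in F$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an exterior power of $\rho$. Its degree is at most $2^n$.
Let $A_r$ be the linear span of the matrices $\sigma(w)$ for positive words
$w$ of length at most $r$. If $A_r=A_{r+1}$, the chain is constant from $r$
on. As $\dim A_r\leq4^n$, the space $A=A_{4^n}$ is the algebra generated by
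$\sigma(x)$ and $\sigma(y)$. The inverse of an invertible matrix is a
polynomial in that matrix, so $A$ contains $\sigma(F)$ and
$\sigma(c)A=A$.

Up to sign, the coefficients of $P_\rho$ are the traces of the exterior
powers of $\rho$. The hypothesis therefore says that the linear form
$$
M\longmapsto\tr\bigl(M(\sigma(x)-\sigma(y))\bigr)
$$
vanishes on a spanning set of $\sigma(c)A=A$. Hence
$\tr\,\sigma(gx)=\tr\,\sigma(gy)$ for all $g\in F$ and every exterior power
$\sigma$.
\end{proof}

\section{Groups with no faithful representation of given degree}

Call a finite list of pairs $(u_1,v_1),\dots,(u_k,v_k)$ of non-empty
positive words {\it admissible} if $u_i$ and $v_i$ have the same length for
each $i$, none of the $2k$ words is a proper power, and no two of them are
conjugate in $F$. We associate with it the group
$$
\Gamma=\langle\,x,y,t_1,\dots,t_k\mid t_iu_it_i^{-1}=v_i,\ 1\leq i\leq k\,\rangle.
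$$
This is a multiple HNN extension of $F$. In particular it contains $F$ and
is torsion-free. Its presentation has two more generators than relators.

\begin{proposition}
\label{nice}
The group of an admissible list is hyperbolic, free-by-cyclic and linear
over $\Z$.
\end{proposition}

\begin{proof}
A non-empty positive word is not conjugate to the inverse of a positive
word. So the subgroups $\langle u_i\rangle$ and $\langle v_i\rangle$ are
pairwise non-conjugate maximal cyclic subgroups of $F$. It follows that two
distinct edges at a vertex of the Bass--Serre tree have trivial common
stabilizer, and $\Gamma$ is hyperbolic by \cite{BF}.

Since $u_i$ and $v_i$ have the same length, there is an epimorphism
$\Gamma\to\Z$ sending $x$ and $y$ to $1$ and each $t_i$ to $0$. It is
injective on the edge groups. Its kernel acts on the tree with trivial edge
stabilizers and free vertex stabilizers, and is therefore free.

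Finally, take a wedge of two circles and attach, for each $i$, a cylinder
along the loops $u_i$ and $v_i$. These loops are immersed and have the same
length, so the cylinder is a ring of squares. The link of the unique vertex
is a bipartite graph without multiple edges. Thus $\Gamma$ is the
fundamental group of a compact non-positively curved square complex. A
hyperbolic group with this property is virtually special \cite{Ag}, and
hence linear over $\Z$ \cite{HW}.
\end{proof}

\begin{theorem}
\label{main}
For every $n$ there is a multiple HNN extension $\Gamma_n$ of the free
group of rank two over cyclic subgroups which is hyperbolic, free-by-cyclic
and linear over $\Z$, but does not embed in $\GL_n(R)$ for any commutative
ring $R$.
\end{theorem}

\begin{proof}
Put $\ell=4^n$ and $c=yx^{\ell+2}y$. Let $W$ be the set of positive words of
length at most $\ell$, and define
$$
\Gamma_n=\langle\,x,\ y,\ t_w\ (w\in W)\mid
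t_w\,cwx\,t_w^{-1}=cwy\ \ (w\in W)\,\rangle.
$$
Read cyclically, each of the words $cwx$ and $cwy$ contains exactly one
maximal run of at least $\ell+2$ letters $x$, namely the one in $c$. So it
is not a proper power, and it can be recovered from its conjugacy class.
The list is therefore admissible, and Proposition~\ref{nice} applies.

Let $N$ be the normal closure of $x^{-1}y$ in $F$, and let $N_n$ be the
$n$th term of its lower central series, starting from $N_1=N$. A non-trivial
normal subgroup of $F$ is a non-abelian free group, so $N_n$ is one too.

Consider first a representation $\rho$ of $\Gamma_n$ of degree $n$ over a
field. The defining relations give $P_\rho(cwx)=P_\rho(cwy)$ for all
$w\in W$. By Lemma~\ref{span} we have $P_\rho(gx)=P_\rho(gy)$ for all
$g\in F$. Replacing $g$ by $gx^{-1}$, we get $P_\rho(gx^{-1}y)=P_\rho(g)$.
Lemma~\ref{unipotent} now shows that $\rho(N_n)=1$.

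Now let $\rho:\Gamma_n\to\GL_n(R)$ be a homomorphism, with $R$ a commutative
ring. As $\Gamma_n$ is finitely generated, we may assume that $R$ is a
finitely generated ring. Its nilradical $J$ is then nilpotent. The field
case, applied to the fraction field of $R/{\mathfrak p}$ for every prime
ideal $\mathfrak p$, shows that $\rho(N_n)$ lies in $1+M_n(J)$. This group
is nilpotent and $N_n$ is not, so $\rho$ is not injective.
\end{proof}

\medskip

The number of stable letters of $\Gamma_n$ is doubly exponential in $n$.
Over the complex numbers a much shorter list is enough.

\begin{proposition}
\label{few}
For every $n$ there is an admissible list of at most $2n^2+1$ pairs whose
group does not embed in $\GL_n(\C)$.
\end{proposition}

\begin{proof}
We choose the pairs one at a time. Identify the representations of $F$ of
degree $n$ with the points of the variety $Z_0=\GL_n(\C)^2$, of dimension
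$2n^2$. Once $j$ pairs have been chosen, let $Z_j\subset Z_0$ be the closed
subset on which $P_\rho(u_i)=P_\rho(v_i)$ for all $i\leq j$. If $Z_j$
contains no faithful representation of $F$, we are done.

Otherwise choose faithful representations $\rho_1,\dots,\rho_r$, one on each
irreducible component of $Z_j$ which contains any. It suffices to extend the
list by a pair $(u,v)$ such that $P_{\rho_i}(u)\neq P_{\rho_i}(v)$ for all
$i$. Indeed, the largest dimension of a component containing a faithful
representation then drops, and this can happen at most $2n^2+1$ times.

Identify $F$ with its image under $(\rho_1,\dots,\rho_r)$, and let $H$ be its
Zariski closure. Let $H^\circ$ be the identity component of $H$. The group
$F^\circ=F\cap H^\circ$ is dense in $H^\circ$ and has finite index in $F$.
Choose $d\geq1$ with $x^d,y^d\in F^\circ$. For each $i$ the condition
$$
P_{\rho_i}(gx^d)\neq P_{\rho_i}(gy^d)
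$$
defines an open subset of $H^\circ$. It is not empty: otherwise, by
Lemma~\ref{unipotent}, the non-abelian free group $F^\circ$ would have a
non-trivial nilpotent normal subgroup. Since $H^\circ$ is irreducible, the
intersection $U$ of these open sets is not empty.

A non-empty Zariski closed subsemigroup of a linear algebraic group is a
subgroup. Hence the positive words are dense in $H$, and some positive word
$g_0$ satisfies $g_0y^d\in U$. For the same reason, the identity lies in the
closure of $\{x^{dL}\mid L\geq L_0\}$ for every $L_0$. So
$g=g_0x^{dL}y^d$ belongs to $U$ for arbitrarily large $L$.

Put $u=gx^d$ and $v=gy^d$. These words have the same length, and they are
not conjugate since their exponent sums in $x$ differ. For large $L$ they are
longer than all the earlier words. Each contains the letter $y$ and a run of
letters $x$ occupying more than half of its length, so neither is a proper
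power. The extended list is admissible.
\end{proof}

\medskip

To pass to mapping tori we use the following theorem of Linton \cite{Lin}.
A hyperbolic group with a free normal subgroup, of any rank, and infinite
cyclic quotient embeds in a hyperbolic group of the form $F_r\rtimes\Z$ with
$r$ finite.

\begin{corollary}
\label{torus}
For every $n$ there is an automorphism of a finitely generated free group
whose mapping torus is hyperbolic and does not embed in $\GL_n(R)$ for any
commutative ring $R$.
\end{corollary}

\begin{proof}
Apply Linton's theorem to the group $\Gamma_n$ of Theorem~\ref{main}. A
faithful representation of the resulting mapping torus would restrict to a
faithful representation of $\Gamma_n$.
\end{proof}

\medskip

Our argument imposes many conjugacy relations on a subgroup of small rank,
and we do not know how to do this inside a parafree group. By
Theorem~\ref{roots}, a root extension tower witnessing the conjecture of
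Lubotzky and Shusterman in degree $n$ would need at least $n-1$ roots. It
would be interesting to know whether the bound $h+2$ in that theorem can be
replaced by a constant.

\end{document}
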